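\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\CP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fuk}{\overline{D\mathsf{Fuk}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\ep}{\varepsilon}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Fukaya categories of manifolds of general type and of their Fano hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the symplectic counterpart of an embedding of derived categories. The derived category of a manifold of general type often occurs inside that of a Fano manifold. Bondal and Orlov found the derived category of a hyperelliptic curve inside that of an intersection of two quadrics \cite{BO}. Kiem, Kim, Lee and Lee constructed such a \emph{Fano host} for every smooth complete intersection \cite{KKLL}. Kapustin, Katzarkov, Orlov and Yotov predicted that the same phenomenon occurs on the $A$ side.

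\medskip\noindent
{\bfseries Conjecture} \cite[Conjecture 3.3]{KKOY}. {\em Suppose that $D^b(G)$ embeds fully faithfully in $D^b(F)$, where $F$ is Fano and $G$ is of general type or Calabi--Yau. Then each complexified K\"ahler class $\alpha_F$ has a partner $\alpha_G$ for which there is a fully faithful functor
\[
\Psi:\Fuk(G,\alpha_G)\hookrightarrow\Fuk(F,\alpha_F)
\]
of Karoubi completed Fukaya categories. It is given by a kernel in the Karoubi completed Fukaya category of $G^-\times F$, determined by the kernel of the original embedding.}

\medskip
The main theorem of \cite{KKOY} treats a curve of genus two in a large volume limit, assuming Homological Mirror Symmetry for its host. Smith then constructed the embedding for hyperelliptic curves and intersections of two quadrics \cite{Sm}. We know of no earlier case with $G$ of general type and of dimension greater than one, apart from products.

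We construct the functor and its kernel in every dimension, when the volume of $G$ is large. If $G\subset\CP^n$ is cut out by $r$ equations, its host $F$ is a hypersurface in a $\CP^{r-1}$-bundle over $\CP^n$. Let $H$ be the hyperplane class and $\xi$ the class of that hypersurface. Linear equations are allowed, so $r$ can be taken as large as we wish.

\medskip\noindent
{\bfseries Corollary~\ref{cor:main}.} {\em Let $G$ be a smooth complete intersection of dimension $m\ge1$ with $K_G=\mathcal O(c)$ and $c\ge m$. Let $F$ be a host with $r\ge\max(2m+3,c+3)$. Granting the divisor axiom, for all sufficiently small $\ep>0$ and all $t>0$ there is a fully faithful functor
\[
\Psi:\Fuk(G,tH)\hookrightarrow\Fuk(F,t(H+\ep\xi)).
\]
Its kernel is a direct summand of an embedded Lagrangian $C\subset G^-\times F$.}

\medskip
In each dimension, the condition $c\ge m$ excludes only finitely many families of complete intersections. The result holds on an open cone of K\"ahler classes of $F$, and no limit is taken. The proof uses neither mirror symmetry nor generators of the two categories.

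We work with the Floer theory of \cite{FOOO,AFOOO,F}. The properties we need are stated in section~\ref{sec:defs}. One of them, the usual divisor axiom for bulk deformations, is taken as an assumption: the proof we can cite \cite{ST} requires regular moduli spaces. It is used once, in section~\ref{ssec:bulk}. We do not prove the whole conjecture, and Remark~\ref{rem:scope} lists what is left out.

Here is the idea. The Lagrangian $C$ fibres over $G$, and its fibre is a product of two odd-dimensional spheres. When $r$ is large, the holomorphic discs in a fibre have such a large Maslov index that they contribute essentially one number. We compute it, and find that the two sphere classes generate a matrix algebra. Every obstruction coming from the remaining discs is then central, so it can be removed by a bulk deformation of $G$. A relation in the quantum cohomology of $F$ forces this deformation to vanish. An idempotent of the matrix algebra gives the kernel.

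Section~\ref{sec:defs} fixes the definitions and section~\ref{sec:main} states the results. In section~\ref{sec:corr} we construct $C$ and find its smallest discs. In section~\ref{sec:floer} we compute its Floer cohomology, and in section~\ref{sec:large} we compare the Fukaya categories. Two facts about the host are proved in the Appendix.

\medskip\noindent
{\bfseries Remark:} Several ingredients have precedents. Smith used correspondences fibred in tori to study blow-ups \cite{Sm}. Exact versions of Kn\"orrer periodicity for Fukaya categories appear in \cite{AAK,J}. Our fibre is a variant of the Lagrangian sphere $x\mapsto(x,[\bar x])$ of \cite{ALP}. Clifford algebras in Floer theory go back to \cite{Cho}, and the removal of obstructions by bulk deformation to \cite[Section 3.8]{FOOO}.

\section{Some definitions}\label{sec:defs}

We begin with the $B$ side. Let $G\subset\CP^n$ be a smooth complete intersection of dimension $m=n-r\ge1$. It is the zero locus of a section $f$ of $E=\bigoplus_{i=1}^r\mathcal O(d_i)$, where $d_i\ge1$. Put
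\[
c=\textstyle\sum d_i-n-1,\qquad R=r-1 .
\]
Then $K_G=cH$. We always assume $c\ge0$. Let $\CP(E^\vee)$ be the bundle of lines in $E^\vee$, and let $\xi$ be the class of its ample line bundle $\mathcal O(1)$.

\begin{defi}
The \emph{host} of $G$ is the smooth hypersurface
\[
F=\{(v,[p])\in\CP(E^\vee):\ p(f(v))=0\}
\]
of class $\xi$. It is \emph{large} if $r\ge\max(2m+3,c+3)$.
\end{defi}

We have $c_1(F)=R\xi-cH$, so a large host is Fano \cite[Section 4]{KKLL}. The category $D^b(G)$ embeds fully faithfully in $D^b(F)$ by \cite[Proposition 2.10]{O}. Adding a variable together with a linear equation increases $r$ without changing $G$, $m$ or $c$.

Now we turn to the $A$ side. Let $\Lambda_0$ be the Novikov ring in the variable $T$ with real coefficients, $\Lambda_+$ its maximal ideal and $\Lambda$ its fraction field. As in \cite{F}, a Fukaya category is attached to a finite collection of immersed Lagrangians with clean intersections. Its objects are these Lagrangians with bounding cochains, and it is $\mathbb Z/2$-graded. We write $\Fuk$ for the Karoubi completed derived category over $\Lambda$.

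In $G$ we take spin Lagrangians in general position. In $F$ we use the background class $(\sum d_i)H$ modulo $2$. This class vanishes for every second value of $r$. An \emph{embedding} $\Fuk(G)\hookrightarrow\Fuk(F)$ with a given kernel means that this one kernel defines a fully faithful functor for every finite collection in $G$.

We use the following properties. In (A), (B) and (D), $C$ is a relatively spin embedded Lagrangian in a closed symplectic manifold $(M,\omega)$. Koszul signs are suppressed.

\begin{description}
\item[(A) Bulk deformations] \cite[Theorem 3.8.32 and Section 7.4]{FOOO}, \cite{FOOO2}. Holomorphic discs in classes $\beta\in H_2(M,C)$ define, in the canonical model, a gapped family of operators
\[
\fq_{l,s,\beta}:H^*(M)^{\otimes l}\otimes H^*(C)^{\otimes s}\to H^*(C)
\]
of degree $2-s-2l-\mu(\beta)$. They vanish unless $\beta=0$ or $\omega(\beta)>0$. For $\beta=0$, the operators $\fq_{0,0}$ and $\fq_{0,1}$ are zero, $\fq_{0,2}$ is the cup product and $\fq_{1,0}$ is restriction.

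Let $\fb\in H^{\rm ev}(M;\Lambda_+)$ and $b\in H^{\rm odd}(C;\Lambda_+)$. Inserting $\fb$ and $b$ in all possible ways, with weights $T^{\omega(\beta)}$, gives a unital curved $A_\infty$ structure $\fm_s^{\fb,b}$. Let $\CO(x)$ be obtained from $\fm_0^{\fb,b}$ by one further interior insertion of $x\in H^*(M)$. Then $\fm_1^{\fb,b}(\CO(x))$ is a sum of terms each of which has $\fm_0^{\fb,b}$ as a boundary input.

\item[(B) The closed-open map] \cite{AFOOO}. If $\fm_0^{\fb,b}=0$, then $\CO$ is a unital algebra homomorphism from $QH(M,\fb)$ to the graded centre of $HF(C,C)$. For projective manifolds quantum cohomology may be computed algebraically \cite{LT}, and it satisfies the product formula \cite{Beh}.

\item[(C) Correspondences] \cite[Sections 5--7]{F}. Let $C\subset G^-\times F$ be a Lagrangian with a bounding cochain, for $\fb=0$. It is to be relatively spin for the sum of $w_2(G)$ and the background class of $F$. Suppose that $C\to G$ is a submersion and $C\to F$ is an embedding. Put $\widetilde L=L\times_GC$.

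There is a filtered $A_\infty$ bifunctor from the Fukaya category of $G$ and the algebra $CF(C,C)$ to the Fukaya category of $F$. It gives a functor $\Xi$, with $\Xi L$ supported on $\widetilde L$. It also gives a unital action $v\mapsto(v_L)$ of $HF(C,C)$ by natural endomorphisms of $\Xi$.

The bifunctor represents a gapped trimodule $Q$. Here $Q(L,L')$ is the space of forms on $\widetilde L\times_F\widetilde L'$ with coefficients in $\Lambda_0$. The function $1$ on the diagonal component of $Q(L',L')$ is a cocycle. There are isomorphisms
\[
HF(\Xi L,\Xi L')\cong H(Q(L,L')),\qquad \Xi(x)\,v_{L'}\mapsto\pm\,x\cdot(v\cdot1).
\]
Modulo $\Lambda_+$ the differential of $Q$ is the de Rham differential, and $x\cdot(v\cdot1)$ is the wedge product of the pull-backs of $x$ and $v$.

\item[(D) The divisor axiom.] Write $\fm_0^{\fb,b}=\sum_\beta T^{\omega(\beta)}\fm_{0,\beta}^{\fb,b}$, according to the class of the disc. If this sum vanishes and $\eta\in H^2(M,C)$, then
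\[
\CO(\eta)=\textstyle\sum_\beta\eta(\beta)\,T^{\omega(\beta)}\fm_{0,\beta}^{\fb,b}\quad\text{in }HF(C,C).
\]
\end{description}

Property (D) expresses integration over the position of an interior marked point. It is proved in \cite[Proposition 3.9]{ST} under a regularity hypothesis. We do not know a reference for it in the virtual setting of \cite{AFOOO}, and we do not prove it here. The statements that depend on it say so.

\section{Main results}\label{sec:main}

From now on $F$ is a large host. We give $G$ the Fubini--Study form $\omega_G$ of class $H$, and $F$ a K\"ahler form of class $H+\ep\xi$, with $\ep>0$ sufficiently small. Put $M=G^-\times F$.

\begin{theo}\label{theo:kernel}
There is an embedded Lagrangian $C\subset M$ which embeds in $F$ and fibres over $G$ with fibre $S^{2R-2m-1}\times S^{2m+1}$. There are a class $\fb\in H^{\rm ev}(G;\Lambda_+)$ and a bounding cochain $b$ on $C$ for the bulk $\fb$ such that
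\[
HF(C,C)\cong QH(G^-,\fb)\otimes\End(\Lambda^{1|1})
\]
as $\mathbb Z/2$-graded algebras over $\Lambda$.
\end{theo}

\begin{theo}\label{theo:bulk}
Assume {\rm(D)}. The class $\fb$ constructed in Theorem~\ref{theo:kernel} has the form
\[
\fb=\textstyle\sum_{k\ge1}T^k\fb_k,\qquad \fb_k\in H^{2+2ck}(G;\R).
\]
\end{theo}

\begin{theo}\label{theo:functor}
Suppose that this class $\fb$ is zero. Then a direct summand of $(C,b)$ is the kernel of an embedding $\Fuk(G,H)\hookrightarrow\Fuk(F,H+\ep\xi)$.
\end{theo}

If $c\ge m$, then $H^{2+2ck}(G)=0$ for all $k\ge1$. Rescaling both symplectic forms by $t$ amounts to the substitution $T\mapsto T^t$. So we obtain

\begin{cor}\label{cor:main}
Assume {\rm(D)}, and let $c\ge m$. For all sufficiently small $\ep>0$ and all $t>0$, a direct summand of $(C,b)$ is the kernel of an embedding
\[
\Psi:\Fuk(G,tH)\hookrightarrow\Fuk(F,t(H+\ep\xi)).
\]
\end{cor}

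For example, this applies to every hypersurface of degree at least $2m+2$ in $\CP^{m+1}$, and to every complete intersection curve of genus at least two.

\section{The Lagrangian correspondence}\label{sec:corr}

\subsection{Construction}

Let $\pi:N=E|_G\to G$, with the direct sum of the Fubini--Study metrics. The form
\[
\omega_N=\pi^*\omega_G+\tfrac i2\partial\bar\partial|x|^2
\]
is K\"ahler near the zero section of $N$. The form $\gamma=\frac i{2\pi}\partial\bar\partial\log|p|^2$ is a K\"ahler form of class $\xi$ on $\CP(N^\vee)$. Consider
\[
U=\{(x,[p])\in N\times_G\CP(N^\vee):\ p(x)=0,\ |x|\le\delta\},\qquad
\omega_U=\omega_N+\ep\gamma .
\]
By Proposition~\ref{prop:normal} there is a $\delta>0$, independent of $\ep$, for which $(U,\omega_U)$ is a symplectic submanifold of codimension zero in $F$. We shrink $\delta$ so that $\omega_N\ge\frac12\pi^*\omega_G$ on $\{|x|\le\delta\}$. On $F$ we use a compatible almost complex structure extending the complex structure of $U$. On $G^-$ we use the conjugate complex structure.

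\medskip\noindent{\bfseries Construction.} Group the summands of $N$ as $N=N_1\oplus N_2$, of ranks
\[
r_1=r-m-1\ge m+2,\qquad r_2=m+1 .
\]
Let $x\mapsto\bar x$ be the antilinear map $N\to N^\vee$ given by the metric. Define $\rho$ by $2\pi\rho^2=\ep$, and put
\[
C=\{(x_1,x_2,[\bar x_1:-\bar x_2]):\ |x_1|=|x_2|=\rho\}.
\]
This lies in $U$, since $p(x)=|x_1|^2-|x_2|^2=0$. It is the fibre product of the sphere bundles of $N_1$ and $N_2$. We embed it in $M$ by its projection to $G$ and its inclusion in $F$.

\begin{prop}\label{prop:C}
The submanifold $C\subset M$ is Lagrangian, and it is relatively spin as required in {\rm(C)}. Moreover:
\begin{itemize}
\item[(i)] $H^*(C)=H^*(G)\otimes\bigwedge(\sigma_1,\sigma_2)$, where $\deg\sigma_1=2R-2m-1$ and $\deg\sigma_2=2m+1$.
\item[(ii)] $H_2(M,C)\cong H_2(F)\cong\mathbb Z^2$. The class $\beta$ with $H\cdot\beta=k$ and $\xi\cdot\beta=j$ has area $k+\ep j$ and Maslov index $2(Rj-ck)$.
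\item[(iii)] The classes $H_F-H_G$ and $\xi$ lift uniquely to $H^2(M,C)$. They take the values $k$ and $j$ on $\beta$.
\end{itemize}
\end{prop}
\noindent{\bfseries Proof:} On $\{|p|^2=2\rho^2\}\subset N^\vee$ the form $\frac i2\partial\bar\partial|p|^2$ equals the pull-back of $\ep\gamma$. The map $x\mapsto(\bar x_1,-\bar x_2)$ is antiunitary and preserves the Chern connections. It therefore pulls $\frac i2\partial\bar\partial|p|^2$ back to $-\frac i2\partial\bar\partial|x|^2$. Hence $\omega_U|_C=\pi^*\omega_G$. Since $\dim C=2m+2R=\dim_{\mathbb C}M$, the submanifold $C$ is Lagrangian. From $TC\oplus\R^2\cong\pi^*(TG\oplus N)$ we get $w_2(C)=w_2(G)+(\sum d_i)H$.

Both sphere bundles have sections $s_i$, because $r_i>m$. Let $\sigma_i$ be the class dual to $\{x_i=s_i\}$. Then (i) is the Leray--Hirsch theorem.

The fibre of $C\to G$ is $2$-connected, so this map is an isomorphism on $H_1$ and $H_2$. By the Lefschetz theorem $F$ is simply connected and $H_2(F)=H_2(\CP(E^\vee))$. The exact sequence of the pair $(M,C)$ now gives (ii), and the uniqueness in (iii). The class $H_F-H_G$ clearly vanishes on $C$. So does $\xi$, because the section $p_1(x_1)$ of $\mathcal O(1)$ has no zeros on $C$. \hfill$\Box$

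\subsection{Discs of small area}

Let $\ell$ be the class with $(k,j)=(0,1)$. It has area $\ep$ and Maslov index $2R$. We write $\fm_{s,\beta}=\fq_{0,s,\beta}$.

\begin{prop}\label{prop:count}
For small $\ep$ we have $\fm_{2,\ell}(\sigma_1,\sigma_2)+\fm_{2,\ell}(\sigma_2,\sigma_1)=\pm1$.
\end{prop}
\noindent{\bfseries Proof:} We first locate the discs.

\begin{claim}
There is a constant $a>0$, independent of $\ep$, with the following property. Every stable holomorphic disc in $(M,C)$ of area less than $a$ lies in $\{g\}\times U_g$ for some $g\in G$.
\end{claim}
\noindent{\bfseries Proof.} The projection $U\to N$ is holomorphic, and $\omega_U\ge\omega_N$. For small $\ep$ the boundary of the disc lies over $\{|x|\le\delta/4\}$. If its $F$-component reaches $\{|x|=\delta/2\}$, the monotonicity lemma in $(N,\omega_N)$ bounds the area from below, independently of $\ep$. Choose $a\le1/2$ below this bound.

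A disc $(u_G,u_F)$ of area less than $a$ then lies in $G\times U$. The antiholomorphic map $u_G$ and the holomorphic map $\pi\circ u_F$ agree on the boundary. They glue to a connected closed holomorphic curve in $G$ of area less than $2a\le1$. Since $\omega_G$ is integral, this curve is constant. \hfill$\Box$

\medskip
Take $\ep<a$. We are reduced to discs in the pair
\[
Y=\{(x,[p])\in\mathbb C^r\times\CP^{r-1}:p(x)=0\},\qquad S=S^{2r_1-1}\times S^{2r_2-1}.
\]
By the maximum principle all such discs stay in $\{|x|\le\sqrt2\rho\}$.

\begin{claim}\label{claim:discs}
Every nonconstant holomorphic disc in $(Y,S)$ has class $j\ell$ with $j\ge1$, and is regular as a disc in $(M,C)$. Up to reparametrization, the discs of class $\ell$ are
\begin{equation}\label{eq:discs}
x_i(\zeta)=u_i+v_i\zeta,\qquad
p(\zeta)=(\bar u_1\zeta+\bar v_1,\ -\bar u_2\zeta-\bar v_2),
\end{equation}
where $u_i\perp v_i$, $|u_i|^2+|v_i|^2=\rho^2$ and $(v_1,v_2)\ne0$. This parametrization is unique up to rotation.
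\end{claim}
\noindent{\bfseries Proof.} Lift $[p]$ to a nowhere vanishing holomorphic map $p$. On the unit circle $p=\lambda\cdot(\bar x_1,-\bar x_2)$ for a nowhere vanishing function $\lambda$, say of winding number $j$. Splitting the Fourier series of $\log(\zeta^{-j}\lambda)$ gives $\lambda=\zeta^j\lambda_+\bar\lambda_-$, with $\lambda_\pm$ holomorphic and nowhere zero on the closed disc. Absorb $\lambda_+$ into $p$ and put $x'=\lambda_-x$. On the circle,
\[
p=\zeta^j(\bar x'_1,-\bar x'_2),\qquad p_1(x_1)=\rho^2\zeta^j\bar\lambda_- .
\]
The second formula shows that the class is $j\ell$. Its area is positive, so $j\ge1$. The first formula shows that $x'$ is a polynomial of degree at most $j$.

Let $j=1$. Then $\rho^2|\lambda_-|^2=|x'_1|^2$ is a positive trigonometric polynomial of degree at most one. By the Fej\'er--Riesz theorem $\lambda_-$ is a polynomial of degree at most one. So $x$ is a nonconstant fractional linear map, with a single pole outside the closed disc. An automorphism of the disc, unique up to rotation, moves the pole to infinity. Then $x_i=u_i+v_i\zeta$, and the boundary condition gives the stated conditions on $u_i,v_i$ and the formula for $p$. Conversely \eqref{eq:discs} defines a disc, because $|p|^2=|u|^2|\zeta|^2+|v|^2>0$.

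The group $U(r_1)\times U(r_2)$ acts holomorphically on $Y$ and transitively on $S$. Hence all discs in $(Y,S)$ have nonnegative partial indices and are regular \cite[Section 3]{EL}. The linearized problem in $(M,C)$ is an extension, by this one, of the constant problem $(T_gG^-\oplus T_gG,\text{diagonal})$. So it is regular too. \hfill$\Box$

\medskip
Thus $\ell$ is not the sum of two classes of nonconstant stable discs. Apart from constant components, the only stable discs of class $\ell$ not listed in \eqref{eq:discs} consist of a sphere. They have constant boundary.

Represent $\sigma_i$ by Thom forms of the cycles $\{x_i=s_i\}$. In the de Rham model $\fm_{0,\ell}$ and $\fm_{1,\ell}(\sigma_i)$ vanish for degree reasons, and $\sigma_1\wedge\sigma_2+\sigma_2\wedge\sigma_1=0$. So the sum in the proposition is a closed $0$-form, and it is unchanged by passage to the canonical model. Its value at $y=(y_1,y_2)\in C$ counts the discs of class $\ell$ whose boundary passes through $y$ and meets the two cycles, in either order.

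Choose $y_i\ne s_i$. This excludes constant boundaries. Rotate \eqref{eq:discs} so that $x(1)=y$. For each $i$ consider the map
\[
(u_i,v_i,\theta_i)\mapsto(u_i+v_i,\ u_i+v_ie^{\sqrt{-1}\theta_i}),\qquad v_i\ne0,\quad 0<\theta_i<2\pi .
\]
It is a diffeomorphism onto the space of pairs of distinct points of the sphere. Indeed, $u_i$ is the point closest to the origin on the complex line through the two points, and it determines $v_i$ and $\theta_i$. So there is exactly one disc, and the constraints are transverse there. For generic $y$ we have $\theta_1\ne\theta_2$, so the disc contributes to exactly one of the two orders. The constrained moduli space is a single regular point, and the count is $\pm1$. \hfill$\Box$

\section{Computations with the correspondence}\label{sec:floer}

\subsection{Floer cohomology}\label{ssec:floer}

We now prove Theorem~\ref{theo:kernel}. Record the class $(k,j)$ by the monomial $z^kq^j$, with
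\[
\deg z=-2c,\qquad \deg q=2R .
\]
The operators of (A) become homogeneous. The Novikov theory is recovered by putting $z=T$ and $q=T^\ep$. A monomial is determined by its degree and its area, so this substitution is injective on homogeneous elements.

We say that a homogeneous element is $O(z^k)$ if all its monomials have $z$-exponent at least $k$. We shall choose $\fb$ and $b$ to be $O(z)$ and homogeneous, of degrees $2$ and $1$.

Discs with $k<0$ have not been excluded, so we need an estimate. A monomial $z^kq^j$ of degree $d$ has area
\[
k\kappa+\frac{\ep d}{2R},\qquad \kappa=1+\frac{c\ep}{R}\ge1 .
\]
We evaluate $\fm_0^{\fb,b}$, $\fm_1^{\fb,b}$, $\fm_2^{\fb,b}$, $\CO$ and the relations between them on at most two classes with real coefficients. Since $\dim C<3R$, the monomials in the results, and those in $\fb$ and $b$, have $|d|\le8R$. Take $\ep\le1/40$. Then each such monomial has area within $1/10$ of $k\kappa$. Discs have nonnegative area, and so:
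\begin{itemize}
\item $\fb$ and $b$ have coefficients in $\Lambda_+$, and no negative powers of $z$ occur in the results;
\item a term with an input which is $O(z^k)$ is itself $O(z^k)$;
\item such a term is $O(z^{k+1})$ if it has a further input which is $O(z)$.
\end{itemize}
In particular, modulo $z$ the first three operations do not depend on $\fb$ and $b$. We drop the superscripts from now on.

\begin{claim}\label{claim:zero}
We have $\fm_0=O(z)$ and $\fm_1=O(z)$, and $\CO(x)=x+O(z)$ for $x\in H^*(G)$. Modulo $z$, and after a change of the generators $\sigma_i$, the product $\fm_2$ makes $H^*(C)[q^{\pm1}]$ into the algebra
\[
A_0=H^*(G)\otimes\R[q^{\pm1}]\langle\sigma_1,\sigma_2\rangle/(\sigma_1^2,\ \sigma_2^2,\ \sigma_1\sigma_2+\sigma_2\sigma_1-q).
\]
\end{claim}
\noindent{\bfseries Proof.} Modulo $z$ only the classes $j\ell$ with $j\ge0$ contribute, and each power of $q$ lowers the cohomological degree by $2R\ge4m+4$. This gives the assertions about $\fm_0$ and $\CO$. It also shows that $\fm_1$ vanishes on $H^*(G)$ and on the $\sigma_i$, whose degrees are at most $2R-3$. These classes generate $H^*(C)[q]$, and $\fm_1$ is a derivation because $\fm_0=0$. So $\fm_1=0$, and the product is associative.

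Any product of total degree less than $2R$ is classical. This applies to $xy$, $x\sigma_i$, $\sigma_ix$ and $\sigma_2^2$, for $x,y\in H^*(G)$. By Proposition~\ref{prop:count}, after changing the sign of $\sigma_2$ if necessary, $\sigma_1\sigma_2+\sigma_2\sigma_1=q$.

It follows that $\sigma_1^2$ is central. It is divisible by $q$, say $\sigma_1^2=qw$. Replacing $\sigma_1$ by $\sigma_1-w\sigma_2$ makes its square zero and preserves the other relations. It does not change the restriction of $\sigma_1$ to a fibre, since $w$ has even degree strictly between $0$ and $2R$. \hfill$\Box$

\medskip
The second factor of $A_0$ is the endomorphism algebra of a free $\R[q^{\pm1}]$-module of rank $1|1$. Hence the graded centre of $A_0$ is $H^*(G)[q^{\pm1}]$, and every derivation of $A_0$ which vanishes on the centre is inner.

\begin{claim}\label{claim:ind}
One can choose $\fb$, pulled back from $G$, and $b$ so that $\fm_0=0$ and $\fm_1=0$.
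\end{claim}
\noindent{\bfseries Proof.} Suppose that $\fm_0$ and $\fm_1$ are $O(z^k)$. For $k=1$ this is Claim~\ref{claim:zero}. Write $\fm_0=z^ko+O(z^{k+1})$. In the relation
\[
\fm_1(\fm_1(x))+\fm_2(\fm_0,x)\pm\fm_2(x,\fm_0)=0
\]
the first term is $O(z^{k+1})$. So $o$ is central in $A_0$. It is even, and therefore lies in $H^{\rm ev}(G)[q^{\pm1}]$. Subtract $z^ko$ from $\fb$. Since $\CO(o)=o+O(z)$, we now have $\fm_0=O(z^{k+1})$, and still $\fm_1=O(z^k)$.

Write $\fm_1=z^k\partial+O(z^{k+1})$. The curvature vanishes to this order, so the $A_\infty$ relation with two inputs says that $\partial$ is an odd derivation of $A_0$. For the same reason (A) gives $\fm_1(\CO(x))=O(z^{k+1})$. Hence $\partial$ vanishes on $H^*(G)$. So $\partial$ is the graded commutator with a homogeneous odd element $b'$.

Adding $\pm z^kb'$ to $b$ cancels $\partial$. It changes $\fm_0$ by $\pm z^k\fm_1(b')$ and by terms with at least two inputs $z^kb'$. All of these are $O(z^{k+1})$. This completes the inductive step. The corrections made at step $k$ have area at least $k-1/10$, so the process converges. \hfill$\Box$

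\medskip
Thus the Floer cohomology is a graded associative algebra $B$, free over $\R[q^{\pm1}][[z]]$, with $B/zB=A_0$. Here completion is taken in each degree separately.

We lift the matrix algebra to $B$. Lift the idempotent $q^{-1}\sigma_1\sigma_2$ to an idempotent $e\in B$ of degree zero. Put $\tau_1=e\sigma_1(1-e)$ and $\tau_2'=(1-e)\sigma_2e$. Then $\tau_1\tau_2'=qu$, where $u=e+O(z)$ is a unit of $eBe$. Put $\tau_2=\tau_2'u^{-1}$. The element $q^{-1}\tau_2\tau_1$ is an idempotent of $(1-e)B(1-e)$ congruent to $1-e$, and so it equals $1-e$. We obtain
\begin{equation}\label{eq:tau}
\tau_i=\sigma_i+O(z),\quad \tau_i^2=0,\quad \tau_1\tau_2=qe,\quad \tau_2\tau_1=q(1-e).
\end{equation}
Hence $1,\tau_1,\tau_2,\tau_1\tau_2$ span a copy of $\End(\Lambda^{1|1})$ over $\Lambda$. These four classes are defined over $\Lambda_0$. Their reductions modulo $\Lambda_+$ restrict to a basis of the cohomology of each fibre of $C\to G$.

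By (B), the map $\CO$ restricts to algebra homomorphisms from $QH(G^-,\fb)$ and from $QH(F)$ to the graded centre of $B$. The product map from $QH(G^-,\fb)\otimes\End(\Lambda^{1|1})$ is homogeneous and is bijective modulo $z$. So it is bijective. This proves Theorem~\ref{theo:kernel}. \hfill$\Box$

\subsection{The bulk class}\label{ssec:bulk}

We now prove Theorem~\ref{theo:bulk}. Apply the derivation $q\partial_q$ to the equation $\fm_0=0$. It acts on the weight of the disc, on $\fb$ and on $b$. By (D) and Proposition~\ref{prop:C}(iii), the first contribution is $\CO(\xi)$. The second is $\CO(q\partial_q\fb)$. The third is $\fm_1(q\partial_qb)=0$. The derivation $z\partial_z$ is treated in the same way, using $H_F-H_G$. We obtain
\[
\CO(\xi)=\CO(X),\quad \CO(H_F)=\CO(Z),\qquad
X=-q\partial_q\fb,\quad Z=H_G-z\partial_z\fb .
\]
By Proposition~\ref{prop:relation}, the relation $\prod_i(\xi-d_iH)=q\xi$ holds in $QH(F)$. Since $\CO$ is injective on $QH(G^-,\fb)$, it follows that
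\begin{equation}\label{eq:XZ}
\prod_{i=1}^r(X-d_iZ)=qX\quad\text{in }QH(G^-,\fb).
\end{equation}

The canonical class of $G$ is nef. So, by the dimension axiom, the quantum product of classes of degrees $s$ and $s'$ has components only in cohomological degrees at least $s+s'$. This remains true with an even bulk, whose $H^0$ component has no effect on the product. Therefore the even classes of positive cohomological degree form an ideal $I$ in the even part of $QH(G^-,\fb)$, and $I^{m+1}=0$.

Suppose that the $H^0$ component of $\fb$ is nonzero, with leading monomial $z^kq^j$. This monomial has degree two, so $Rj-ck=1$ and $j\ne0$. Reduce \eqref{eq:XZ} modulo $I$. The right side has order exactly $k\ge1$ in $z$, while the left side is $O(z^{rk})$. This is impossible.

Hence $X$ and $Z$ lie in $I$. As $r>m$, the left side of \eqref{eq:XZ} vanishes, and so $X=0$. Thus $\fb$ does not involve $q$, and $\fb=\sum_{k\ge1}z^k\fb_k$. Since $\deg\fb=2$, the class $\fb_k$ has degree $2+2ck$. \hfill$\Box$

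\section{The large volume comparison}\label{sec:large}

We now prove Theorem~\ref{theo:functor}. Since $\fb=0$, property (C) applies to $(C,b)$. Fix a finite collection of Lagrangians in $G$, and let $L,L'$ be two objects. The lifts $\widetilde L$ and $\widetilde L'$ meet cleanly, along
\[
\widetilde L\times_F\widetilde L'=(L\times_GL')\times_GC .
\]
This is a bundle over $L\times_GL'$ with the same fibre as $C\to G$.

Let $V$ be the free $\Lambda_0$-module on cocycles representing $1,\tau_1,\tau_2,\tau_1\tau_2$. For $v\in V$ the element $v\cdot1\in Q(L',L')$ is closed. So we have a gapped chain map
\[
CF(L,L')\otimes V\to Q(L,L'),\qquad x\otimes v\mapsto x\cdot(v\cdot1).
\]
Modulo $\Lambda_+$ it is the Leray--Hirsch map of the bundle above, which is a quasi-isomorphism. A gapped complex whose reduction is acyclic is itself acyclic, by induction on the energy. Applying this to the cone, we see that our map is a quasi-isomorphism. After extending scalars to $\Lambda$, property (C) and \eqref{eq:tau} give an isomorphism
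\begin{equation}\label{eq:iso}
HF(L,L')\otimes\End(\Lambda^{1|1})\xrightarrow{\ \sim\ }HF(\Xi L,\Xi L'),\qquad
x\otimes v\mapsto\Xi(x)\,v_{L'} .
\end{equation}

Let $K_\Psi$ be the summand of $(C,b)$ defined by the idempotent $e$. The bifunctor of (C) extends to Karoubi completions \cite[Section 4]{Sei}. So $K_\Psi$ defines an $A_\infty$ functor $\Psi$, and $\Psi L$ is the image of $e_L$ in $\Xi L$. Since $e$ is natural, $e_L\,\Xi(x)=\Xi(x)\,e_{L'}$. Also $e\End(\Lambda^{1|1})e=\Lambda e$. Therefore \eqref{eq:iso} restricts to an isomorphism
\[
HF(L,L')\xrightarrow{\ \sim\ }e_L\,HF(\Xi L,\Xi L')\,e_{L'}=\operatorname{Hom}^*(\Psi L,\Psi L'),
\]
which is the map induced by $\Psi$. Full faithfulness passes to twisted complexes and their summands. Neither $\ep$ nor $K_\Psi$ depends on the chosen collection. \hfill$\Box$

\begin{rem}
The odd elements $\tau_i$ identify the complementary summand with a shift of $K_\Psi$, so $(C,b)\cong K_\Psi\oplus K_\Psi[1]$. This is where the Karoubi completion enters. Formula \eqref{eq:iso} also shows that $\widetilde L$ is not Hamiltonian displaceable in $F$ whenever $HF(L,L)\ne0$.
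\end{rem}

\begin{rem}\label{rem:scope}
Theorems~\ref{theo:kernel} and \ref{theo:bulk} hold for all $c\ge0$. When $G$ is Calabi--Yau they give $\fb\in H^2(G;\Lambda_+)$, a formal correction to the K\"ahler class. For $0\le c<m$ the argument of this section would embed the $\fb$-deformed category of $G$, given a version of (C) with bulk. We do not prove that version, and do not claim the functor in this range. We also make no claim about small hosts, $B$-fields, K\"ahler classes outside our cone, or uniqueness of the kernel.
\end{rem}

\section{Appendix}

\subsection{A normal form for the host}

\begin{prop}\label{prop:normal}
There is a $\delta>0$ such that, for all small $\ep>0$, the manifold $(U,\omega_U)$ embeds symplectically in $F$ with a K\"ahler form of class $H+\ep\xi$. The embedding respects the classes $H$ and $\xi$.
\end{prop}
\noindent{\bfseries Proof:} Choose a retraction $\pi$ of a neighbourhood of $G\subset\CP^n$ onto $G$, with complex linear differential along $G$. On this neighbourhood identify $E$ unitarily with $\pi^*N$, by the identity over $G$. Then $\Theta=(\pi,f)$ is a diffeomorphism from a neighbourhood of $G$ to a neighbourhood of the zero section of $N$. Its differential is complex linear along $G$. So $\Theta^*\omega_N$ tames the complex structure of $\CP^n$ near $G$.

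The forms $\Theta^*\omega_N$ and $\omega_{FS}$ have the same restriction to $G$. Hence their difference is $d\alpha$, with $\alpha=O(|x|)$. Choose a cut-off function $\chi(|x|)$ with small support, equal to $1$ near zero, and with $|x|\,|\chi'|$ uniformly small. The form
\[
\omega'=\omega_{FS}+d(\chi\alpha)=(1-\chi)\omega_{FS}+\chi\,\Theta^*\omega_N+d\chi\wedge\alpha
\]
is taming. It equals $\Theta^*\omega_N$ on $\{|x|\le2\delta\}$ for some $\delta>0$.

Choose a unitary connection on $E$ which on this set is the pull-back of the Chern connection of $N$. It induces a connection on $\mathcal O(1)$ over $\CP(E^\vee)$. The Chern form $\gamma'$ of that connection is K\"ahler on every fibre. By compactness, $\omega'+\ep\gamma'$ tames the complex structure of $\CP(E^\vee)$ for small $\ep$.

The segment from this form to a K\"ahler form in the same class consists of taming forms. They restrict to symplectic forms on the complex submanifold $F$. By Moser's theorem we may therefore use $\omega'+\ep\gamma'$ on $F$. Over $\{|x|\le\delta\}$, the map $\Theta$ identifies $F$ with $U$ and this form with $\omega_U$. \hfill$\Box$

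\subsection{A relation in quantum cohomology}

\begin{prop}\label{prop:relation}
In the small quantum cohomology of a large host,
\[
(\xi-d_1H)*\cdots*(\xi-d_rH)=q\,\xi .
\]
\end{prop}
\noindent{\bfseries Proof:} The manifold $F$ is an ample hypersurface in the toric manifold $\CP(E^\vee)$. The toric divisors have classes $H$, taken $n+1$ times, and $\xi-d_iH$. Since $H$ and $\xi-H$ are nef, effective curve classes satisfy $j\ge k\ge0$. Givental's series is
\[
I=z^{H/\hbar}q^{\xi/\hbar}\sum_{j\ge k\ge0}z^kq^j\,
\frac{\prod_{s=1}^j(\xi+s\hbar)}
{\prod_{s=1}^k(H+s\hbar)^{n+1}\ \prod_{i}\prod_{s=1}^{j-d_ik}(\xi-d_iH+s\hbar)} .
\]
Here $\prod_{s=1}^{-l}$ means the inverse of $\prod_{s=1-l}^{0}$.

Every nonzero class in the sum has Chern number $Rj-ck\ge(R-c)j\ge2$. By homogeneity its term is $O(\hbar^{-2})$. So the mirror map is trivial, and $I$ is the small $J$-function of $F$ \cite{Giv}, \cite[Chapter 11]{CK}.

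Comparing the terms $(k,j)$ and $(k,j-1)$ gives
\[
\prod_{i}\bigl(\hbar q\partial_q-d_i\,\hbar z\partial_z\bigr)\,I=q\,(\hbar q\partial_q+\hbar)\,I .
\]
The terms with $j=k$ on the left vanish, because they contain the classical product $\prod_i(\xi-d_iH)=0$. The symbol at $\hbar=0$ of an operator annihilating the $J$-function is a relation in quantum cohomology \cite[Theorem 10.3.1]{CK}. This gives the stated relation. A nonzero background class only replaces $z$ by $-z$, which does not affect it. \hfill$\Box$

\end{document}
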